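\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
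\newcommand{\comp}{\mathrm{comp}}
\newcommand{\ext}{\mathrm{ext}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Supp}{Supp}

\title{All Dirac resonances as eigenvalues of a single operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dumant recently identified the resonances of three-dimensional Dirac operators in certain half-planes with eigenvalues of distorted operators. We construct one non-self-adjoint operator whose eigenvalues give all the resonances, anti-bound states and thresholds included, and whose Jordan blocks give their partial multiplicities. The interaction may have a non-smooth, exponentially decaying tail, and the region covered is optimal for each decay rate. We also extend the distortion method to arbitrary angles. Kramers degeneracy is shown to hold at every resonance and for every Jordan block.
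\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background} A resonance is a pole of the meromorphically continued resolvent \cite{DMT66,SZ91,DZ19}. To bring spectral theory to bear on these poles, one looks for a non-self-adjoint operator having them as eigenvalues. For Schr\"odinger operators this is done by complex dilations and distortions \cite{AC71,BC71,Hu86}, which Sj\"ostrand and Zworski \cite{SZ91} carried to large angles, or by escape functions \cite{HS86}. These methods need analyticity at infinity. For potentials that only decay exponentially, Xiong \cite{Xi20} obtains resonances as limits of eigenvalues. For compactly supported perturbations of the wave equation in odd dimensions, Lax and Phillips \cite{LP67} use Huygens' principle to obtain the scattering poles as the spectrum of one generator. The massive Dirac equation does not obey that principle.

Dirac resonances have been defined by dilations \cite{Se88}, escape functions \cite{Pa91}, distortions \cite{Kh07} and continuation of the resolvent \cite{KM17,CM21,Du25}. The resolvent at the thresholds is analysed in \cite{CM21} for smooth, compactly supported Hermitian potentials. The work closest to ours is that of Dumant \cite{Du26a}, applied in \cite{Du26b}, which connects the last two definitions. To our knowledge it is the strongest result of this kind for Dirac operators.

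\subsection*{Setting and goals} The resonances of a perturbation of $\bD=\beta-i\alpha\cdot\nabla$ are points $(\lambda,\kappa)$ of the Riemann surface
\[\cM:=\{(z,\omega)\in\C^2:\ \omega^2=z^2-1\}.\]
Theorems 1 and 2 of \cite{Du26a} treat bounded compactly supported potentials and the exterior MIT bag model. Given a distortion $x\mapsto x+\mu F(x)$ with $|\mu|<\|\nabla F\|_\infty^{-1}\le1$, they state that the resonances with $\Im((1+\mu)\kappa)>0$ are the eigenvalues of the distorted operator off its essential spectrum, with equal multiplicities. Each operator thus sees half of $\cM$. Since $\Re(1+\mu)>0$, none of them sees the anti-bound states $\kappa\in i(-\infty,0)$ or the thresholds $\kappa=0$.

We remove these restrictions, and also the compactness of the support. Our operator $H$ need not be self-adjoint. It is a black box on a compact set and equals $\bD+V$ outside, where $V$ is measurable and $V=O(e^{-2b|x|})$ for every $b<a$. Here $0<a\le\infty$, and both models of \cite{Du26a} are included with $a=\infty$. Informally, Theorem \ref{Main} and Proposition \ref{Sharp} say the following.

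\medskip
\textbf{Main result.} \textit{On an explicit Hilbert space of locally square integrable spinors, the operator $\left(\begin{smallmatrix}2H&-1\\1&0\end{smallmatrix}\right)$ has discrete spectrum in the region $\{z+\omega:\Im\omega>-a\}$, which is $\C\setminus\{0\}$ if $a=\infty$. Its eigenvalues there are exactly the numbers $\lambda+\kappa$ with $(\lambda,\kappa)$ a resonance, and the whole Jordan structure is preserved. For finite $a$, the resolvent has in general no continuation beyond this region.}
\medskip

For compactly supported interactions we also complete the distortion method itself. Theorem \ref{Distorted} applies to every half-plane $\Im(\nu\kappa)>0$, $\nu\ne0$, preserves the Jordan structure, and contains the two theorems of \cite{Du26a}.

The evenness of multiplicities under time reversal was proved in \cite{Du26a} for $\kappa\notin i(-\infty,0]$, after Parisse \cite{Pa91}. Corollary \ref{Kramers} strengthens it.

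\medskip
\textbf{Application.} \textit{If $H$ is invariant under time reversal, then at every resonance each size of Jordan block occurs an even number of times.}

\subsection*{Proof strategy and organization} In the coordinate $\zeta=z+\omega$, the equation $H\psi=z\psi$ becomes $(\zeta^2-2\zeta H+1)\psi=0$, and the matrix above is the usual companion matrix of this pencil. The key observation is that the free companion matrix $\bZ_0$ satisfies $(\bZ_0-\bZ_0^{-1})^2=-4\Delta$. The mass has disappeared, so $\bZ_0$ commutes with a group that does obey Huygens' principle. We can then borrow the basic idea of \cite{LP67}. We do so through a weighted norm along the orbits of the group, with the weight playing the part of the escape function of \cite{HS86}.

Section \ref{SecFree} carries this out for the free operator. Section \ref{SecMain} adds the interaction and contains the main result and its consequences. Section \ref{SecDist} deals with distortions. It is a Dirac counterpart of the large-angle scaling of \cite{SZ91}, and it uses the resolvent kernel of \cite{Du26a}, which is modelled on \cite{DZ19}. Two technical proofs are left to the appendix.

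\section{The free doubled Dirac operator}\label{SecFree}

We write $L^2:=L^2(\R^3,\C^4)$, $H^1:=H^1(\R^3,\C^4)$, $\bL^2:=L^2\times L^2$ and $B_r:=\{|x|<r\}$. The Dirac matrices $\beta,\alpha_1,\alpha_2,\alpha_3$ are Hermitian, anticommute and have square $I_4$, so that $\bD^2=1-\Delta$. We identify $\cM$ with $\C\setminus\{0\}$ by
\[\zeta=z+\omega,\qquad z=\tfrac12(\zeta+\zeta^{-1}),\qquad\omega=\tfrac12(\zeta-\zeta^{-1}).\]
Fix $a\in(0,\infty]$ and put $\cM_a:=\{\zeta\in\cM:\Im\omega>-a\}$. For $\zeta=re^{i\theta}$ we have $\Im\omega=\frac12(r+r^{-1})\sin\theta$. Hence $\cM_a$ meets each circle $|\zeta|=r$ in a connected set containing its upper half, and $\cM_a$ is connected. Note that $z\notin\Sp(\bD)$ when $\Im\omega>0$.

On distributions $u=(u_1,u_2)$ with values in $\C^4\times\C^4$, consider
\[\bZ_0:=\begin{pmatrix}2\bD&-1\\1&0\end{pmatrix},\qquad
\bZ_0^{-1}=\begin{pmatrix}0&1\\-1&2\bD\end{pmatrix},\qquad
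\bW:=\frac{\bZ_0-\bZ_0^{-1}}2=\begin{pmatrix}\bD&-1\\1&-\bD\end{pmatrix}.\]
Multiplying out gives
\begin{equation}\label{Algebra}
\bW^2=-\Delta,\qquad(\bZ_0-\zeta)(1+\zeta^{-1}\bZ_0^{-1})=2(\bW-\omega).
\end{equation}
Our aim in this section is a Hilbert space on which $\bZ_0-\zeta$ is invertible for all $\zeta\in\cM_a$.

\subsection*{Huygens' principle} By \eqref{Algebra}, the group of Fourier multipliers $U(t):=e^{-it\bW}$ is
\[U(t)=\cos(t\sqrt{-\Delta})-i\bW\,\frac{\sin(t\sqrt{-\Delta})}{\sqrt{-\Delta}}.\]
The symbol of $\bW$ has norm at most $|\xi|+2$. So $U(t)$ is strongly continuous on $\bL^2$, with norm at most $2(1+|t|)$. By Kirchhoff's formula, $U(t)$ is the convolution with a distribution supported on the sphere $|x|=|t|$. It therefore extends to a group acting on all distributions, which commutes with $\bZ_0$ and satisfies $\partial_tU(t)=-i\bW U(t)$. For $u\in\bL^2_\loc$ the orbit $U(t)u$ is continuous in $\bL^2_\loc$, and
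\begin{gather}
\|U(t)u\|_{L^2(B_r)}\le2(1+|t|)\|u\|_{L^2(B_{r+|t|})},\label{Speed}\\
u=0\text{ outside }B_r\ \Longrightarrow\ U(t)u=0\text{ in }\{|x|<t-r\}.\label{Huygens}
\end{gather}

\subsection*{The space $X_0$} A \emph{weight} is an odd, continuous, non-decreasing function $\Phi:\R\to\R$ such that for each $b<a$ there is a constant $C_b$ with
\begin{equation}\label{Weight}
\Phi(s+t)-\Phi(s)\ge bt-C_b\qquad(s\in\R,\ t\ge0).
\end{equation}
For instance, $\Phi(s)=s|s|$ is a weight for $a=\infty$. Given a weight, let $X_0$ be the set of $u\in\bL^2_\loc$ for which
\begin{equation}\label{Norm}
\|u\|_\Phi^2:=\int_0^\infty\!\!\int_{\R^3}e^{-2\Phi(|x|-t)}\,|U(t)u(x)|^2\,\frac{dx\,dt}{(1+t)^4}<\infty.
\end{equation}

\begin{lemma}\label{Space}
\begin{enumerate}
\item For $u\in\bL^2_\loc$ and $r>0$ we have $\|u\|_{L^2(B_r)}\le16e^{\Phi(r)}\|u\|_\Phi$. If $u=0$ outside $B_r$, then $\|u\|_\Phi\le2e^{\Phi(r)}\|u\|_{L^2}$.
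\item $X_0$ is a Hilbert space, on which $(U(t))_{t\ge0}$ is a strongly continuous semigroup. For every $b<a$ we have $\|U(t)\|_{\cL(X_0)}=O(e^{-bt})$.
\item If $u,\bW u\in X_0$, then $\|\bZ_0^{-1}u\|_\Phi\le\|u\|_\Phi+2\|\bW u\|_\Phi$. The same holds with $\bL^2$ in place of $X_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $t\in[0,1]$, apply \eqref{Speed} to $u=U(-t)U(t)u$ to get $\|u\|_{L^2(B_r)}\le4\|U(t)u\|_{L^2(B_{r+t})}$. On $B_{r+t}$ the density in \eqref{Norm} is at least $e^{-2\Phi(r)}/16$. Integrating over $[0,1]$ gives the first bound.

If $u=0$ outside $B_r$, then \eqref{Huygens} shows that $-\Phi(|x|-t)\le-\Phi(-r)=\Phi(r)$ on the support of $U(t)u$. Hence $\|u\|_\Phi^2\le4e^{2\Phi(r)}\|u\|_{L^2}^2\int_0^\infty(1+t)^{-2}dt$.

(2) Let $Y$ be the $L^2$ space on $(0,\infty)\times\R^3$ with the density of \eqref{Norm}. The map sending $u$ to its orbit is an isometry from $X_0$ into $Y$. By (1), a Cauchy sequence in $X_0$ has a limit $u$ in $\bL^2_\loc$. By \eqref{Speed}, the limit in $Y$ of its orbits is the orbit of $u$. So $X_0$ is complete.

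The isometry turns $U(s)$ into the shift $w(t,x)\mapsto w(t+s,x)$. By \eqref{Weight} and the inequality $1+t+s\le(1+t)(1+s)$, this shift has norm at most $(1+s)^2e^{C_b-bs}$ on $Y$. As $b<a$ is arbitrary, the decay follows. The shift is strongly continuous on continuous compactly supported functions, hence on $Y$.

(3) We have $\bZ_0^{-1}w=(w_2,\,w_1-2(\bW w)_2)$, so $|\bZ_0^{-1}w|\le|w|+2|\bW w|$ pointwise. Take $w=U(t)u$ and use that $U(t)$ commutes with $\bZ_0^{-1}$ and $\bW$. For $\bL^2$, take $w=u$.
\end{proof}

\subsection*{Resolvent of $\bZ_0$} The decay in Lemma \ref{Space} lets us take Laplace transforms below the real axis.

\begin{proposition}\label{FreeResolvent}
Let $\zeta\in\cM_a$. There is $G(\zeta)\in\cL(X_0)$ such that, for each $g\in X_0$, the function $G(\zeta)g$ is the only solution in $X_0$ of $(\bZ_0-\zeta)u=g$. If $\Im\omega>0$ and $g\in X_0\cap\bL^2$, then $G(\zeta)g$ belongs to $\bL^2$ and is also the only solution in $\bL^2$.
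\end{proposition}

\begin{proof}
Choose $b<a$ with $\Im\omega>-b$. The integral $Sg:=i\int_0^\infty e^{it\omega}U(t)g\,dt$ defines $S\in\cL(X_0)$. Integrating the identity
\begin{equation}\label{Derivative}
\partial_t\big(e^{it\omega}U(t)g\big)=-i(\bW-\omega)e^{it\omega}U(t)g
\end{equation}
gives $(\bW-\omega)Sg=g$ in the sense of distributions. In particular $\bW S\in\cL(X_0)$. By Lemma \ref{Space}(3), the operator $G(\zeta):=\frac12(1+\zeta^{-1}\bZ_0^{-1})S$ is bounded on $X_0$. By \eqref{Algebra} it is a right inverse of $\bZ_0-\zeta$.

Suppose $u\in X_0$ and $\bZ_0u=\zeta u$. Then $\bW u=\omega u$, so $u=e^{it\omega}U(t)u$ by \eqref{Derivative}. Letting $t\to\infty$ gives $u=0$.

If $\Im\omega>0$ and $g\in X_0\cap\bL^2$, the integral $Sg$ also converges in $\bL^2$, and Lemma \ref{Space}(3) gives $G(\zeta)g\in\bL^2$. Finally, $\bZ_0u=\zeta u$ means that $\bD u_1=zu_1$ and $u_2=\zeta^{-1}u_1$. Since $z\notin\Sp(\bD)$, the only such $u$ in $\bL^2$ is $0$.
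\end{proof}

By the ellipticity of $\bD$, the first component of $G(\zeta)g$ lies in $H^1_\loc$.

\section{Doubled Dirac operators with exponentially decaying perturbations}\label{SecMain}

We adapt the black box formalism of \cite{SZ91}. Let $K\subset\R^3$ be compact, let $\cH_K$ be a Hilbert space, and set
\[\cH:=\cH_K\oplus L^2(\R^3\setminus K,\C^4).\]
The spaces $\cH_\comp$ and $\cH_\loc$ are obtained by requiring the second component to have bounded support, respectively to be square integrable on bounded sets. We write $\psi^\ext$ for the second component of $\psi$, extended by zero. Functions vanishing on $K$ are regarded as elements with zero first component. A \emph{cutoff} is a real function $\chi\in C_c^\infty(\R^3)$ equal to $1$ near $K$. It acts as the identity on $\cH_K$, and we put $c_\chi:=-i\alpha\cdot\nabla\chi$.

Let $H$ be a closed operator in $\cH$ with non-empty resolvent set and dense domain $\fD$, which carries the graph norm. Let $V:\R^3\setminus K\to\C^{4\times4}$ be measurable. We assume:
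\begin{enumerate}
\item[(A1)] $e^{2b|x|}V\in L^\infty$ for every $b<a$.
\item[(A2)] If $\psi\in\fD$, then $H\psi=(\bD+V)\psi$ as distributions on $\R^3\setminus K$. If $\psi\in H^1$ vanishes near $K$, then $\psi\in\fD$ and $H\psi=(\bD+V)\psi$ in $\cH$.
\item[(A3)] Every cutoff is compact from $\fD$ to $\cH$.
\end{enumerate}
Two examples are $\bD+V$ on $H^1$ and $\bD^\Omega+V$, for any bounded matrix potential with the decay (A1). In the first, $K$ is arbitrary and $\cH_K=L^2(K,\C^4)$. In the second, $\bD^\Omega$ is the MIT bag operator on a $C^2$ exterior domain $\Omega$, $K=\R^3\setminus\Omega$ and $\cH_K=0$. Here we use that $\bD^\Omega$ is self-adjoint on $\{\psi\in H^1(\Omega):-i\beta(\alpha\cdot n)\psi=\psi\text{ on }\partial\Omega\}$ \cite[Theorem 3.2]{OV18}. In both cases (A3) is Rellich's theorem.

Let $\fD_\loc$ be the set of $\psi\in\cH_\loc$ with $\chi\psi\in\fD$ for all cutoffs $\chi$. By (A2) and the ellipticity of $\bD$, the formula $H\psi:=H\chi\psi+(\bD+V)(1-\chi)\psi$ extends $H$ to $\fD_\loc$, independently of $\chi$. Moreover
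\begin{equation}\label{Commutator}
H\chi\psi=\chi H\psi+c_\chi\psi\qquad(\psi\in\fD_\loc).
\end{equation}
If $\psi\in\fD_\loc$ and $\psi,H\psi\in\cH$, then $\bD(1-\chi)\psi\in L^2$, so $(1-\chi)\psi\in H^1$ and $\psi\in\fD$.

Call $\zeta$ \emph{regular} if $\Im\omega>0$ and $z\notin\Sp(H)$. The regular points form a non-empty open set. There is a unique meromorphic function $\cR:\cM_a\to\cL(\cH_\comp,\fD_\loc)$ which agrees with $(H-z)^{-1}$ at the regular points. It is finitely meromorphic, that is, its principal parts have finite rank. For the models of \cite{Du26a} this is \cite[Theorem 1]{Du25}, and in general it is part of Proposition \ref{Discrete} below. The poles of $\cR$ are the \emph{resonances} of $H$. By continuation,
\begin{equation}\label{Inverse}
(H-z)\cR=1\text{ on }\cH_\comp,\qquad\cR(H-z)=1\text{ on }\fD\cap\cH_\comp.
\end{equation}

We count resonances by the classical partial multiplicities of a pole (compare \cite{GS71}), in the following form. Let $p\in\cM_a$ and let $\tau$ be a local coordinate vanishing at $p$. Let $\cG_p$ be the space of germs at $p$ of holomorphic $\cH$-valued functions $g$ such that $\chi g=g$ for some cutoff $\chi$. The quotient
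\[\cE_p:=\cG_p\,/\,\{g\in\cG_p:\ \cR g\text{ is holomorphic at }p\}\]
is the space of principal parts of the germs $\cR g$. It is finite-dimensional, and it is non-zero exactly when $p$ is a resonance. Multiplication by $\tau$ is nilpotent on $\cE_p$. The sizes of its Jordan blocks are the \emph{partial multiplicities} of $p$, and their sum $\dim\cE_p$ is the \emph{multiplicity}. A change of coordinate multiplies $\tau$ by an invertible operator commuting with it, so it does not affect these numbers. The next lemma shows that we recover the multiplicity of \cite{Du26a}, which is defined only for $\kappa\ne0$.

\begin{lemma}\label{Residue}
Let $p=(\lambda,\kappa)\in\cM_a$ with $\kappa\ne0$. Then $\dim\cE_p$ is the rank of the residue of $\cR$ in the coordinate $\tau=z-\lambda$.
\end{lemma}

\begin{proof}
Let $\sum_{j\ge1}R_j\tau^{-j}$ be the principal part of $\cR$. By \eqref{Inverse}, $R_{j+1}=R_j(H-\lambda)$ on $\fD\cap\cH_\comp$. This space is dense in $\cH_\comp$ and the ranks are finite, so $\Ran R_{j+1}\subset\Ran R_j$. Hence the residues of the germs $\cR g$ fill exactly $\Ran R_1$. If $\sum_{j\ge1}\psi_j\tau^{-j}$ is the principal part of $\cR g$, then \eqref{Inverse} gives $\psi_{j+1}=(H-\lambda)\psi_j$. So the residue $\psi_1$ determines the principal part.
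\end{proof}

\subsection{Resonances and the spectrum of the doubled operator} We first match the weight to the potential. Put $v_n:=\|V\|_{L^\infty(|x|\ge n)}$.

\begin{lemma}\label{WeightChoice}
There is a weight $\Phi$ such that
\begin{equation}\label{Adapted}
\sum_{n\ge0}e^{2\Phi(n+1)}v_n<\infty.
\end{equation}
\end{lemma}

\begin{proof}
Take $0<b_1<b_2<\cdots$ tending to $a$. By (A1) there are integers $0=n_1<n_2<\cdots$ such that $v_n\le n^{-2}e^{-2b_k(n+1)}$ whenever $k\ge2$ and $n\ge n_k$. Let $\Phi$ be odd and continuous, with slope $b_k$ on $(n_k,n_{k+1})$. For $n_k\le n<n_{k+1}$ we have $\Phi(n+1)\le b_k(n+1)$, which gives \eqref{Adapted}. The slope is at least $b_k$ outside $[-n_k,n_k]$, so $\Phi(s+t)-\Phi(s)\ge b_k(t-2n_k)$. This gives \eqref{Weight}.
\end{proof}

Fix any weight satisfying \eqref{Adapted}. Define the Hilbert space
\[X:=\cH_K^2\oplus\{v\in X_0:\ v=0\text{ on }K\}.\]
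By Lemma \ref{Space}(1), the inclusions $\cH_\comp^2\subset X\subset\cH_\loc^2$ are continuous, and for each cutoff $\chi$ the factor $1-\chi$ is bounded from $X$ to $X_0$ and from $X_0$ to $X$. For $u\in\fD_\loc\times\cH_\loc$ put
\[\bZ u:=(2Hu_1-u_2,\ u_1).\]
Let $Z$ be the restriction of $\bZ$ to its maximal domain
\[\Dom Z:=\{u\in X:\ u_1\in\fD_\loc,\ \bZ u\in X\}.\]

\begin{theorem}\label{Main}
Assume \textup{(A1)--(A3)}. The operator $Z$ is closed, and its spectrum in $\cM_a$ consists of isolated eigenvalues of finite algebraic multiplicity. A point $(\lambda,\kappa)\in\cM_a$ is a resonance of $H$ if and only if $\lambda+\kappa\in\Sp(Z)$. Its partial multiplicities are the sizes of the Jordan blocks of $Z$ at $\lambda+\kappa$.

In particular, if $a=\infty$, then $(\lambda,\kappa)\mapsto\lambda+\kappa$ is a bijection from the set of all resonances onto $\Sp(Z)\setminus\{0\}$ which preserves multiplicities.
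\end{theorem}

The link between $\bZ$ and $H$ comes from eliminating $u_2$:
\begin{equation}\label{Elimination}
(\bZ-\zeta)u=g\iff2(H-z)u_1=g_1-\zeta^{-1}g_2\ \text{ and }\ u_2=\zeta^{-1}(u_1-g_2).
\end{equation}

\begin{proposition}\label{Discrete}
The operator $Z$ is closed and $(Z-\zeta)^{-1}$ is finitely meromorphic on $\cM_a$. The continuation $\cR$ exists, is finitely meromorphic, and is given by
\begin{equation}\label{Link}
(Z-\zeta)^{-1}(g,0)=\tfrac12\big(\cR(\zeta)g,\ \zeta^{-1}\cR(\zeta)g\big)\qquad(g\in\cH_\comp).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{Commutator}, $\|\chi u_1\|_\fD\lesssim\|u\|_X+\|Zu\|_X$ for each cutoff $\chi$. So $u\mapsto u_1$ is continuous from $\Dom Z$ to $\fD_\loc$, and $Z$ is closed because $H$ is. By (A3), the map $u\mapsto\chi u_1$ is compact from $\Dom Z$ to $\cH$.

\textbf{Step 1: comparison with $\bZ_0$.} Fix a cutoff $\chi$ and set $Q_\pm u:=\big(2(c_\chi\pm(1-\chi)V)u_1,\ 0\big)$. For $u\in\fD_\loc\times\cH_\loc$ and $v\in H^1_\loc\times L^2_\loc$, (A2) gives
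\begin{align}
(\bZ_0-\zeta)(1-\chi)u&=(1-\chi)(\bZ-\zeta)u-Q_+u,\label{Out}\\
(\bZ-\zeta)(1-\chi)v&=(1-\chi)(\bZ_0-\zeta)v-Q_-v.\label{In}
\end{align}
Let $\one_n$ be the indicator function of $\{n\le|x|<n+1\}$. For $v\in\bL^2_\loc$, the two bounds of Lemma \ref{Space}(1) yield
\begin{equation}\label{Shell}
\|\one_nQ_\pm v\|_\Phi+\|\one_nQ_\pm v\|_{L^2}\le96\,e^{2\Phi(n+1)}\big(v_n+\|\one_nc_\chi\|_\infty\big)\min\big(\|v\|_\Phi,\|v\|_{L^2}\big).
\end{equation}
By \eqref{Adapted}, the series $Q_\pm=\sum_n\one_nQ_\pm$ converges in operator norm from each of $X_0$ and $\bL^2$ into $X_0\cap\bL^2$. Since $Q_\pm u=Q_\pm u^\ext$, the same is true from $X$ and from $\cH^2$. Each term is compact on $\Dom Z$, so $Q_+:\Dom Z\to X_0$ is compact.

Let $g\in X$, $\zeta\in\cM_a$ and $v:=G(\zeta)g^\ext$. By \eqref{In}, $(1-\chi)v\in\Dom Z$ and
\begin{equation}\label{Reduction}
g=(Z-\zeta)(1-\chi)v+g',\qquad g':=\chi g+Q_-v.
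\end{equation}
By \eqref{Shell}, $g'$ lies in $\cH^2$ and in the closure of $\cH_\comp^2$ in $X$.

\textbf{Step 2: $Z-\zeta$ is semi-Fredholm for $\zeta\in\cM_a$.} Let $u\in\Dom Z$ and $g=(Z-\zeta)u$. By \eqref{Out} and Proposition \ref{FreeResolvent}, $(1-\chi)u=G(\zeta)((1-\chi)g-Q_+u)$. By \eqref{Elimination}, $\chi u_2=\zeta^{-1}\chi(u_1-g_2)$. Therefore
\[\|u\|_X+\|Zu\|_X\le C_\zeta\big(\|(Z-\zeta)u\|_X+\|Q_+u\|_\Phi+\|\chi u_1\|_\cH\big).\]
The last two terms involve compact operators on $\Dom Z$. Hence $Z-\zeta:\Dom Z\to X$ has finite-dimensional kernel and closed range.

\textbf{Step 3: $Z-\zeta$ is invertible if $\zeta$ is regular.} Suppose that $u\in\fD_\loc\times\cH_\loc$ and $(\bZ-\zeta)u\in X\cap\cH^2$. We claim that
\begin{equation}\label{Both}
u\in X\iff u\in\cH^2.
\end{equation}
Under either assumption, the right-hand side of \eqref{Out} is in $X_0\cap\bL^2$, and $(1-\chi)u$ is in $X_0$ or in $\bL^2$. By Proposition \ref{FreeResolvent} it is then in both, which proves the claim.

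By \eqref{Elimination} and since $z\notin\Sp(H)$, for each $g\in\cH^2$ the equation $(\bZ-\zeta)u=g$ has exactly one solution in $\cH^2$. With \eqref{Both}, this shows that $Z-\zeta$ is injective and that its range contains $X\cap\cH^2$. It is surjective by \eqref{Reduction}. We also see that \eqref{Link} holds at $\zeta$ with $\cR(\zeta)=(H-z)^{-1}$.

\textbf{Step 4: conclusion.} The index of a semi-Fredholm operator is locally constant \cite[Section IV.5]{Ka}, and $\cM_a$ is connected. So $Z-\zeta$ is Fredholm of index $0$ for all $\zeta\in\cM_a$. On a connected open set, a holomorphic family of Fredholm operators which is invertible at one point has a finitely meromorphic inverse \cite[Theorem C.8]{DZ19}. Thus $(Z-\zeta)^{-1}\in\cL(X,\Dom Z)$ is finitely meromorphic. The first component of \eqref{Link} now defines $\cR$, and the second follows from \eqref{Elimination}.
\end{proof}

We shall use the following observation twice. Let $P$ be a closed operator whose resolvent $(P-\xi)^{-1}$ is finitely meromorphic near $\xi_0$. Let $\Pi$ be its Riesz projection at $\xi_0$, which is zero if and only if $\xi_0\notin\Sp(P)$. Put $N:=(P-\xi_0)\Pi$ and $\tau:=\xi-\xi_0$. For a holomorphic germ $g=\sum_k\tau^kg_k$, set $\Gamma g:=\sum_kN^k\Pi g_k$. The principal part of $(P-\xi)^{-1}g$ is $-\sum_{j\ge0}\tau^{-j-1}N^j\Gamma g$. Hence
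\begin{equation}\label{Gamma}
\Gamma(\tau g)=N\Gamma g,\qquad\Gamma g=0\iff(P-\xi)^{-1}g\text{ is holomorphic at }\xi_0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{Main}]
The first assertion follows from Proposition \ref{Discrete}. Let $p=(\lambda,\kappa)\in\cM_a$ and $\zeta_0=\lambda+\kappa$. Apply \eqref{Gamma} to $Z$ at $\zeta_0$. By \eqref{Link}, the map $g\mapsto\Gamma(g,0)$ induces an injection $\cE_p\to\Ran\Pi$ which turns multiplication by $\tau$ into $N$. It remains to show that it is onto.

Apply $\Pi$ to \eqref{Reduction} with $\zeta=\zeta_0$. Since $\Pi$ is bounded and of finite rank, we get
\[\Ran\Pi=N\Ran\Pi+\Pi(\cH_\comp^2).\]
For $h\in\cH_\comp$ we have $(0,h)\in\Dom Z$ and $(Z-\zeta_0)(0,h)=(-h,-\zeta_0h)$. As $\zeta_0\ne0$, we may therefore replace $\cH_\comp^2$ by $\cH_\comp\times\{0\}$ in this identity. Iterating it and using that $N$ is nilpotent gives
\[\Ran\Pi=\sum_kN^k\Pi(\cH_\comp\times\{0\}),\]
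which is the required surjectivity.
\end{proof}

\begin{remark}
By \eqref{Elimination}, an eigenvector of $Z$ has the form $(\psi,\zeta_0^{-1}\psi)$ with $H\psi=\lambda\psi$. So it is made of a solution of the original, undistorted equation. The single weight $s|s|$ serves for all compactly supported interactions. The dimension enters the proof only through Huygens' principle, so Theorem \ref{Main} holds in every odd dimension at least $3$.
\end{remark}

For finite $a$, the region in Theorem \ref{Main} cannot be enlarged. This is proved in the appendix.

\begin{proposition}\label{Sharp}
Let $a<\infty$. There are a continuous $V:\R^3\to\C^{4\times4}$ with $|V(x)|\le e^{-2a|x|}$ and $\phi,\psi\in C_c^\infty(\R^3,\C^4)$ with the following property. For $H=\bD+V$, the function $\int\phi^\T\cR\psi$ has no meromorphic extension to $\cM_a\cup\Lambda$ for any open disc $\Lambda\subset\cM$ that meets $\partial\cM_a$.
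\end{proposition}

\subsection{Consequences for multiplicities} Our multiplicity is conserved under perturbation, even when resonances cross a threshold.

\begin{corollary}
Let $B=B_K\oplus V_1$, where $B_K\in\cL(\cH_K)$ and $V_1$ is a potential satisfying \textup{(A1)}. Let $\Lambda\Subset\cM_a$ be open, with no resonance of $H$ on its boundary. For small $s\in\C$, the resonances of $H+sB$ and of $H$ in $\Lambda$ have the same total multiplicity.
\end{corollary}

\begin{proof}
For small $s$, the operator $H+sB$ satisfies our assumptions. Apply Lemma \ref{WeightChoice} to $|V|+|V_1|$. As in \eqref{Shell}, the map $\mathbf B:u\mapsto(2Bu_1,0)$ is bounded on $X$, and the operator attached to $H+sB$ is $Z+s\mathbf B$. The total algebraic multiplicity of a finite, isolated group of eigenvalues is stable under small bounded perturbations \cite[Section IV.3]{Ka}. Theorem \ref{Main} gives the result.
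\end{proof}

\begin{corollary}\label{Kramers}
Let $T$ be an antiunitary operator on $\cH$ which commutes with cutoffs and satisfies $T^2=-1$ and $THT^{-1}=H^*$. Then at every resonance $p\in\cM_a$, each partial multiplicity occurs an even number of times.
\end{corollary}

This applies to $\bD+V$ and $\bD^\Omega+V$ with the time reversal $T\psi=-i\gamma_5\alpha_2\overline\psi$, where $\gamma_5=-i\alpha_1\alpha_2\alpha_3$ and the Dirac matrices are the standard ones, provided that $TV=V^*T$. The use of a skew form comes from \cite{Du26a}. The pairing of Jordan blocks is well known for skew-Hamiltonian matrices \cite{FMMX99}.

\begin{proof}
We take inner products antilinear in the first variable. The form $[\phi,\psi]:=\langle T\phi,\psi\rangle$ is bilinear and skew on $\cH$, and it extends to $\cH_\comp\times\cH_\loc$. At a regular point, $R=(H-z)^{-1}$ satisfies $TR=R^*T$, so $[g,Rh]=[Rg,h]=-[h,Rg]$. By continuation, $[g,\cR h]=-[h,\cR g]$ on $\cM_a$ for $g,h\in\cH_\comp$. Thus, for each $k\ge0$,
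\[(g,h)\mapsto\operatorname*{res}_{\tau=0}\ \tau^k[g,\cR h]\]
is a skew form on $\cG_p$. Testing with $g=\tau^jg_0$, $g_0\in\cH_\comp$, shows that its kernel consists of the germs $h$ for which $\tau^k\cR h$ is holomorphic. The quotient by this kernel has dimension $r_k:=\dim\tau^k\cE_p$ and carries a non-degenerate skew form. So $r_k$ is even. The number of Jordan blocks of size $k\ge1$ is $r_{k-1}-2r_k+r_{k+1}$, which is even.
\end{proof}

\section{Distortions of arbitrary angle}\label{SecDist}

The norm of $X$ is non-local. For compactly supported interactions one may prefer to stay in $\cH$, and we now show that this loses only the thresholds. Throughout the section $V=0$ on $\R^3\setminus K$, so $\cR$ is meromorphic on all of $\cM$.

Let $\nu\in\C\setminus\{0\}$. A map $f\in C^2(\R^3,\C^3)$ is a \emph{distortion of slope $\nu$} if there are a non-empty open set $O\supset K$, constants $r_1,c>0$ and a continuous function $\delta$ on $\{x\ne y\}$ such that
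\begin{enumerate}
\item[(D1)] $\delta(x,y)^2=(f(x)-f(y))^\T(f(x)-f(y))$ and $|\delta(x,y)|\ge c|x-y|$;
\item[(D2)] $f(x)=x$ and $\delta(x,y)=|x-y|$ for $x,y\in O$;
\item[(D3)] $f(x)=\nu x$ and $\delta(x,y)=\nu|x-y|$ for $|x|,|y|\ge r_1$.
\end{enumerate}

\begin{lemma}\label{Examples}
\begin{enumerate}
\item Let $F\in C^2(\R^3,\R^3)$ vanish on a non-empty open set $O\supset K$, with $F(x)=x$ for large $|x|$. If $|\mu|<1/L$, where $L:=\|\nabla F\|_\infty$, then $x+\mu F(x)$ is a distortion of slope $1+\mu$.
\item Let $K\subset B_{r_0}$ and $\theta\in\R$. Let $\varphi$ be smooth and real, with $\varphi(r)=0$ for $r\le r_0$ and $\varphi(r)=\theta$ for large $r$. Then $e^{i\varphi(|x|)}x$ is a distortion of slope $e^{i\theta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $q=|F(x)-F(y)|/|x-y|\le L$, and let $\gamma$ be the angle between $x-y$ and $F(x)-F(y)$. The square in (D1) equals $|x-y|^2(1+\mu qe^{i\gamma})(1+\mu qe^{-i\gamma})$. Both brackets have real part at least $1-|\mu|L>0$. So the principal square root satisfies (D1)--(D3).

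(2) The map $S(w):=e^{i\varphi(|w|)}w$ is bi-Lipschitz on $\C$, because $r\varphi'(r)$ is bounded and $S^{-1}$ is obtained by changing $\varphi$ to $-\varphi$. Let $r=|x|$, $s=|y|$, and let $\gamma$ be the angle between $x$ and $y$. The square in (D1) equals
\[\big(S(r)-S(se^{i\gamma})\big)\big(S(r)-S(se^{-i\gamma})\big).\]
Since $|r-se^{\pm i\gamma}|=|x-y|$, its modulus is at least $c^2|x-y|^2$. The same holds for $t\varphi$ with $0\le t\le1$. Continuing the root $|x-y|$ from $t=0$ to $t=1$ gives a continuous $\delta$ satisfying (D1)--(D3).
\end{proof}

Let $f$ be a distortion of slope $\nu$, with Jacobian matrix $[\nabla f]_{jk}=\partial_kf_j$. Define
\[\partial_j^f:=\sum_k[(\nabla f)^{-1}]_{kj}\partial_k,\qquad\bD_f:=\beta-i\sum_j\alpha_j\partial_j^f,\qquad\sigma_\nu:=\{z:\nu^2(z^2-1)\in[0,\infty)\}.\]
For $z\notin\sigma_\nu$, we let $\omega$ be the root of $z^2-1$ with $\Im(\nu\omega)>0$. This identifies $\C\setminus\sigma_\nu$ biholomorphically with $\{\Im(\nu\omega)>0\}\subset\cM$. The next proposition is proved in the appendix.

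\begin{proposition}\label{Kernel}
The matrix $\nabla f$ is invertible everywhere. For $z\notin\sigma_\nu$, the operator $\bD_f-z:H^1\to L^2$ is invertible. Its inverse $G_f=G_f(z)$ has the kernel $k(x,y)\det\nabla f(y)$, where, with $\delta=\delta(x,y)$,
\[k(x,y):=\frac{e^{i\omega\delta}}{4\pi\delta}\Big(z+\beta+(i+\omega\delta)\,\frac{\alpha\cdot(f(x)-f(y))}{\delta^2}\Big).\]
\end{proposition}

With $f(x)=x$ and $\delta=|x-y|$, the same formula gives the kernel of the continued free resolvent $\cR_0$, which is holomorphic on $\cM$. So (D2) implies
\begin{equation}\label{Agree}
G_fh=\cR_0h\ \text{ in }O,\quad\text{if $h\in L^2$ has compact support in }O.
\end{equation}
Let $\chi$ be a cutoff supported in $O$. The distorted operator is
\[H_f\psi:=H\chi\psi+\bD_f(1-\chi)\psi,\qquad\psi\in\fD.\]
It does not depend on $\chi$. It acts as $H$ on $\chi\fD_\loc$, and as $\bD_f$ on elements of $H^1$ vanishing near $K$.

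\begin{theorem}\label{Distorted}
Let $f$ be a distortion of slope $\nu$. The spectrum of $H_f$ outside $\sigma_\nu$ consists of isolated eigenvalues of finite algebraic multiplicity. A point $(\lambda,\kappa)\in\cM$ with $\Im(\nu\kappa)>0$ is a resonance of $H$ if and only if $\lambda\in\Sp(H_f)$. Its partial multiplicities are the sizes of the Jordan blocks of $H_f$ at $\lambda$.
\end{theorem}

\begin{remark}
For $f=x+\mu F$, the distorted operators of \cite{Du26a} are $\rho H_f\rho^{-1}$ with $\rho=(\det\nabla f)^{1/2}$. By Lemmas \ref{Residue} and \ref{Examples}(1), Theorem \ref{Distorted} therefore contains Theorems 1 and 2 of that paper. By Lemma \ref{Examples}(2), it reaches every resonance with $\kappa\ne0$. The choice $\nu=-1$ gives the whole sheet $\Im\kappa<0$, with all the anti-bound states.
\end{remark}

The region $\Im(\nu\omega)>0$ need not meet the physical sheet $\Im\omega>0$, so we cannot compare the two resolvents there. We construct the resolvent of $H_f$ from $\cR$ instead.

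\begin{proof}
Choose a cutoff $\chi_0$ such that $\chi=1$ near $\Supp\chi_0$. The identities
\begin{align}
(1-\chi)\cR g&=-\cR_0c_\chi\cR g&&(\chi g=g),\label{Tail}\\
\cR g&=(1-\chi_0)\cR_0g^\ext+\cR\big(\chi_0g+c_{\chi_0}\cR_0g^\ext\big)&&(g\in\cH_\comp)\label{Source}
\end{align}
are checked at regular points by applying $\bD-z$ and $H-z$ respectively. They extend to $\cM$ by continuation. In the first two steps, $z\notin\sigma_\nu$ and $(z,\omega)$ is not a resonance.

\textbf{Step 1: surjectivity.} For $g\in\cH$ with $\chi g=g$, put
\[Eg:=\chi\cR g-(1-\chi_0)G_fc_\chi\cR g\in\fD.\]
By \eqref{Agree} and \eqref{Tail}, $-G_fc_\chi\cR g=(1-\chi)\cR g$ in $O$. So the factor $1-\chi_0$ may be dropped, and
\begin{equation}\label{Inside}
\chi Eg=\chi\cR g,\qquad c_\chi Eg=c_\chi\cR g.
\end{equation}
By \eqref{Commutator} and \eqref{Inverse}, $(H_f-z)Eg=g+c_\chi\cR g-c_\chi\cR g=g$. For general $g\in\cH$, set $g^\flat:=\chi_0g+c_{\chi_0}G_fg^\ext$. Then $\chi g^\flat=g^\flat$ and $(H_f-z)(1-\chi_0)G_fg^\ext=g-g^\flat$. Hence
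\begin{equation}\label{Formula}
g\mapsto(1-\chi_0)G_fg^\ext+Eg^\flat
\end{equation}
is a bounded right inverse of $H_f-z$.

\textbf{Step 2: injectivity.} Let $(H_f-z)u=0$ and $h:=c_\chi u$. Then $(H-z)\chi u=h$ and $(\bD_f-z)(1-\chi)u=-h$. By \eqref{Inverse} and Proposition \ref{Kernel},
\[\chi u=\cR h,\qquad(1-\chi)u=-G_fh.\]
By \eqref{Agree}, $\cR_0h=-(1-\chi)u$ in $O$, so $\cR_0h$ vanishes near $\Supp\chi_0$. As $\chi_0h=0$, \eqref{Source} reduces to $\cR h=\cR_0h$. It follows that $u=\cR_0h-G_fh=0$ in $O\setminus K$. Thus $h=0$, and the displayed identities give $u=0$.

\textbf{Step 3: multiplicities.} The resolvent of $H_f$ is given by \eqref{Formula}. So $H_f$ is closed and its resolvent is finitely meromorphic on $\C\setminus\sigma_\nu$, which proves the first assertion.

Let $p=(\lambda,\kappa)$ with $\Im(\nu\kappa)>0$, and put $\cG_p^\chi:=\{g\in\cG_p:\chi g=g\}$. Apply \eqref{Gamma} to $H_f$ at $\lambda$. For every holomorphic germ $g$, the germ $(H_f-z)^{-1}(g-g^\flat)=(1-\chi_0)G_fg^\ext$ is holomorphic, so $\Gamma g=\Gamma g^\flat$. Hence $\Gamma:\cG_p^\chi\to\Ran\Pi$ is onto. In the same way, \eqref{Source} shows that the quotient map $\cG_p^\chi\to\cE_p$ is onto.

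These two maps have the same kernel. Indeed, let $g\in\cG_p^\chi$, so that $(H_f-z)^{-1}g=Eg$. If $\cR g$ is holomorphic, then so is $Eg$ by its definition. If $Eg$ is holomorphic, then so is $\cR g$ by \eqref{Inside} and \eqref{Tail}. We obtain an isomorphism $\cE_p\to\Ran\Pi$ which turns multiplication by $z-\lambda$ into $H_f-\lambda$.
\end{proof}

\appendix

\section{Technical proofs}

In both proofs we use that $\beta^\T,-\alpha_1^\T,-\alpha_2^\T,-\alpha_3^\T$ are again Hermitian, anticommuting and of square $I_4$. Transposed operators are therefore of the same type as the original ones.

\subsection{Proof of Proposition \ref{Kernel}}

\begin{proof}
\textbf{Ellipticity.} Let $A=\nabla f(x)$. Letting $y\to x$ in (D1) gives $|v^\T A^\T Av|\ge c^2|v|^2$ for $v\in\R^3$. Two real quadratic forms on $\R^n$, $n\ge3$, with no common non-trivial zero have a positive definite linear combination \cite{Ca64}. Hence $\Re(e^{i\vartheta}A^\T A)>0$ for some real $\vartheta$. The real part of a complex symmetric matrix is its Hermitian part. So $A$ is invertible and $\Re(e^{-i\vartheta}(A^\T A)^{-1})>0$. With $A^{-\T}:=(A^{-1})^\T$, we get
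\[(\alpha\cdot A^{-\T}\xi)^2=\xi^\T(A^\T A)^{-1}\xi\ne0\qquad(\xi\in\R^3\setminus\{0\}).\]
Thus $\bD_f$ is elliptic. Its coefficients are $C^1$, and constant outside a ball. Freezing the coefficients and using Friedrichs' lemma \cite[Lemma 17.1.5]{Ho}, we have the standard regularity statement
\begin{equation}\label{Elliptic}
\psi,\bD_f\psi\in L^2\ \Longrightarrow\ \psi\in H^1\text{ and }\|\psi\|_{H^1}\lesssim\|\bD_f\psi\|_{L^2}+\|\psi\|_{L^2}.
\end{equation}

\textbf{Boundedness.} The function $f(x)-\nu x$ is bounded, so $\delta^2=\nu^2|x-y|^2+O(|x-y|)$ for $|x-y|\ge1$. For large $r$ it follows that $\delta=\pm\nu|x-y|+O(1)$ on the connected set $\{|x-y|>r\}$, with a constant sign. By (D3) the sign is $+$. As $f$ is Lipschitz, $\delta=\nu|x-y|+O(1)$ everywhere. Together with (D1) this gives
\[|k(x,y)|\lesssim e^{-\Im(\nu\omega)|x-y|}\big(|x-y|^{-1}+|x-y|^{-2}\big).\]
Put $J:=\det\nabla f$. By Schur's test, the kernel $k(x,y)J(y)$ defines a bounded operator $G_f$ on $L^2$.

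\textbf{Left inverse.} Fix $x$ and $\psi\in C_c^\infty$. Near any $y\ne x$ we have $k=e(f(x)-f(y))$, where
\[e(w)=(z+\beta-i\alpha\cdot\partial_w)\frac{\exp(i\omega\sqrt{w^\T w})}{4\pi\sqrt{w^\T w}}\]
for a local holomorphic branch of the root. On any branch, $\Delta_w+\omega^2$ annihilates the scalar fraction. Hence $e\,(\beta-z)-i\sum_j(\partial_je)\alpha_j=0$. In the variable $y$ we have $\partial_j^fk=-\partial_je$, so
\[k\,(\bD_f-z)\psi=-i\sum_j\partial_j^f(k\alpha_j\psi).\]
Piola's identity $\sum_l\partial_l(J[(\nabla f)^{-1}]_{lj})=0$ gives
\begin{equation}\label{Piola}
J\partial_j^fh=\sum_l\partial_l\big(J[(\nabla f)^{-1}]_{lj}h\big).
\end{equation}
By the divergence theorem,
\[\int_{|y-x|>\varepsilon}k\,(\bD_f-z)\psi\,J\,dy=i\varepsilon^2\int_{S^2}\Big(k\,\big(\alpha\cdot(\nabla f)^{-\T}v\big)\psi\,J\Big)\Big|_{y=x+\varepsilon v}\,dv.\]
The square of $\delta(x,x+\varepsilon v)/\varepsilon$ extends to $\varepsilon=0$ as a continuous function of $(x,v,\varepsilon)$ without zeros. So the quotient itself extends continuously, and its value $d(x,v)$ at $\varepsilon=0$ is a root of $(Av)^\T Av$. Letting $\varepsilon\to0$, we find $G_f(\bD_f-z)\psi(x)=M(x)\psi(x)$, where
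\[M(x):=\frac{\det A}{4\pi}\int_{S^2}\frac{(\alpha\cdot Av)(\alpha\cdot A^{-\T}v)}{d(x,v)^3}\,dv.\]

We claim that $M=I_4$. In this formula, replace $A$ by a nearby complex matrix $B$, and $d(x,v)$ by the nearby root of $(Bv)^\T Bv$. This defines a holomorphic germ $M_x(B)$ at $B=\nabla f(x)$. For $x'$ close to $x$, the functions $M_{x'}$ and $M_x$ agree near $\nabla f(x')$, because $d$ is continuous. Hence the set of $x$ with $M_x\equiv I_4$ is open and closed.

This set contains $O$. Indeed, let $x\in O$ and let $B$ be real and close to $I_3$. The substitution $w=Bv$ gives
\[M_x(B)=\frac1{4\pi}\int_{B(S^2)}\frac{\alpha\cdot w}{|w|^3}\,(\alpha\cdot n)\,dS(w),\]
with $n$ the outer normal. For $w\ne0$ we have $\sum_j\partial_j(\alpha\cdot w/|w|^3)\alpha_j=-\Delta|w|^{-1}=0$. So the ellipsoid may be replaced by $S^2$, and $M_x(B)=I_4$. A holomorphic germ is determined by its values on real matrices, and the claim follows.

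By density, $G_f(\bD_f-z)=1$ on $H^1$. With \eqref{Elliptic}, this shows that $\bD_f-z$ is injective with closed range.

\textbf{Surjectivity.} Suppose $\phi\in L^2$ and $\int\phi^\T(\bD_f-z)\psi\,J=0$ for all $\psi\in H^1$. By \eqref{Piola}, $(\beta^\T+i\sum_j\alpha_j^\T\partial_j^f-z)\phi=0$ weakly. The regularity and the injectivity just proved apply to this transposed operator, so $\phi=0$. The range of $\bD_f-z$ is therefore $L^2$.
\end{proof}

\subsection{Proof of Proposition \ref{Sharp}}

\begin{proof}
Let $\cV$ be the Banach space of continuous matrix potentials with $e^{2a|x|}V(x)\to0$ at infinity, normed by $\|V\|:=\sup e^{2a|x|}|V(x)|$. Compactly supported potentials are dense in $\cV$. Write $\cR_V$ and $\cR_V'$ for the continued resolvents of $\bD+V$ and of its transpose. Given $\phi,\psi\in C_c^\infty$, put
\[u:=\cR_V\psi,\qquad u':=\cR_V'\phi,\qquad m_V:=\int\phi^\T\cR_V\psi.\]

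\textbf{Choice of $\phi$ and $\psi$.} If $V$ has compact support, then $u=\cR_0(\psi-Vu)$ on $\cM$. Expanding the kernel of $\cR_0$, as in \cite{Du25}, gives
\begin{equation}\label{FarField}
u(r\theta)=\frac{e^{i\omega r}}{4\pi r}\big(A_V(\zeta,\theta)+O(r^{-1})\big)
\end{equation}
uniformly in $\theta\in S^2$, where
\[A_V(\zeta,\theta):=(z+\beta+\omega\,\alpha\cdot\theta)\int e^{-i\omega\theta\cdot y}(\psi-Vu)(y)\,dy.\]
This is meromorphic in $\zeta\in\cM$ and continuous in $\theta$. The function $u'$ has a similar amplitude $A_V'$.

Fix $\theta_*\in S^2$ and $\zeta_*$ with $0<\Im\omega_*<a$. Choose $\phi,\psi$ so that $A_0$ and $A_0'$ are non-zero at $(\zeta_*,\theta_*)$. At $\zeta_*$, the functions $u,u'$ stay bounded in $L^2$ as $\|V\|\to0$, so the amplitudes change by $O(\|V\|)$. Hence there is $\varepsilon\in(0,1]$ such that
\begin{equation}\label{NonZero}
A_V(\cdot,\theta_*)\not\equiv0\quad\text{and}\quad A_V'(\cdot,\theta_*)\not\equiv0
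\end{equation}
for all compactly supported $V$ with $\|V\|\le\varepsilon$.

\textbf{Reduction to Baire's theorem.} Let $n\ge1$ be an integer, and let $\Lambda\subset\cM$ be an open disc with rational centre and radius which meets $\partial\cM_a$. Let $\cF(\Lambda,n)$ be the set of $V$ with $\|V\|\le\varepsilon$ such that $m_V|_{\Lambda\cap\cM_a}$ has a holomorphic extension to $\Lambda$ bounded by $n$. Since $\partial\cM_a$ has no isolated points, every $V$ with $\|V\|\le\varepsilon$ that fails the conclusion of the proposition lies in one of these countably many sets. It suffices to show that they are closed and have empty interior.

Take $K=\emptyset$ and a weight satisfying \eqref{Adapted} for $v_n=e^{-2an}$. By \eqref{Shell}, the operator $v\mapsto(2Vv_1,0)$ has norm $O(\|V\|)$ on $X_0$. So by \eqref{Link}, if $V_j\to V$ in $\cV$, then $m_{V_j}\to m_V$ pointwise on $\cM_a$ away from the resonances of $\bD+V$. By Montel's theorem, $\cF(\Lambda,n)$ is closed.

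\textbf{Empty interior.} Suppose that $\cF(\Lambda,n)$ contains a ball of radius $\eta$. We may take its centre $V$ compactly supported. Let $V_1$ be compactly supported with $\|V_1\|\le1$. For $|s|<\eta$, the function $m_{V+sV_1}$ is meromorphic on all of $\cM$, and hence bounded by $n$ on $\Lambda$.

The points $\zeta\in\Lambda$ with $\Im\omega<-a$ that are not poles of $\cR_V$ or $\cR_V'$ form a non-empty open set. Fix such a $\zeta$, and a cutoff $\chi$ equal to $1$ on the supports of $V_1$ and $\psi$. The resolvent identity
\[\cR_{V+sV_1}\psi=\cR_V(1+sV_1\cR_V\chi)^{-1}\psi\]
holds by continuation, and $V_1\cR_V\chi$ is compact. So for $s$ outside a discrete set, $m_{V+sV_1}(\zeta)$ is given by a meromorphic function of $s$. This function is bounded by $n$ for $|s|<\eta$, hence holomorphic there. Its derivative at $0$ is $-\int u'^{\T}V_1u$, and Cauchy's estimate gives $|\int u'^{\T}V_1u|\le n/\eta$. Taking the supremum over $V_1$, we obtain
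\[\int e^{-2a|x|}\,|u|\,|u'|\,dx<\infty.\]
Since $\Im\omega<-a$, the expansion \eqref{FarField} forces $|A_V(\zeta,\theta)|\,|A_V'(\zeta,\theta)|=0$ for all $\theta$. This holds on an open set of $\zeta$. So one of the meromorphic functions $A_V(\cdot,\theta_*)$ and $A_V'(\cdot,\theta_*)$ vanishes identically, contradicting \eqref{NonZero}.
\end{proof}

\end{document}
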